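\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\begin{document}

\title[Growth laws in superlinear preferential attachment]{A short proof of the growth laws in superlinear preferential attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the preferential attachment tree with weights $d^\gamma$, $\gamma>1$, one vertex collects almost all the edges, and the number of vertices of degree $k$ grows like $n^{k-(k-1)\gamma}$ whenever this exponent is positive. Almost sure limits and central limit theorems to this effect are due to Sethuraman and Venkataramani (2017).

We give a short, self-contained proof of their results, entirely in discrete time. Condensation follows from two computations of a few lines each. The first is a drift inequality for a decreasing function of the maximum degree. The second is a bounded complex martingale which prevents two degrees from diverging together.
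\end{abstract}

\maketitle

\section{Model and Results}

Preferential attachment describes networks in which the best connected nodes are the likeliest to gain new connections (see \cite{Durrettbook} for an introduction). When the preference is stronger than linear, a single node takes over, and one would like to know how fast the others fall behind.

The model is the following. Fix an exponent $\gamma$ and put $w(d)=d^\gamma$. The tree $G_1$ has vertices $0,1$ and one edge. To form $G_{n+1}$ from $G_n$, select a vertex $x$ with probability $w(d_x(n))/S(n)$ and join it to a new vertex $n+1$. Here $d_x(n)$ is the degree of $x$ in $G_n$, and $S(n)=\sum_{x}w(d_x(n))$.

Write $V(n)$ for the maximum degree in $G_n$, $Z_k(n)$ for the number of vertices of degree $k$, and $\Phi_k(n)$ for the number of degree at least $k$. Thus $Z_k=\Phi_k-\Phi_{k+1}$, and $\Phi_k(n)$ is nondecreasing in $n$. Counting vertices and edges gives
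\begin{equation}\label{conservation}
\Phi_1(n)=n+1\qquad\text{and}\qquad \sum_x d_x(n)=2n.
\end{equation}

Krapivsky, Redner and Leyvraz \cite{KRL} identified three regimes.

\medskip
{\it Linear and sublinear cases.} For $\gamma\le1$, each degree is carried by a positive fraction of the vertices. The limiting fractions follow a power law when $\gamma=1$ \cite{BRST,Mori}, and decay faster than any power when $\gamma<1$ \cite{RTV}.

\medskip
{\it Superlinear case.} From now on $\gamma>1$. Set
\[
\alpha=\gamma-1,\qquad \sigma_k=k-(k-1)\gamma=1-(k-1)\alpha ,
\]
so that $\sigma_k$ has the sign of $\frac{\gamma}{\gamma-1}-k$. The rate equations of \cite{KRL} predict that $Z_k(n)$ is of order $n^{\sigma_k}$ when $\sigma_k>0$. Oliveira and Spencer \cite{OS} determined the shape of the limit tree, which has a unique vertex of infinite degree, by embedding the process in continuous time. Branching process embeddings are also the method of \cite{Athreya}, of \cite{IL} for more general weights, and of the recent study of the maximum degree in \cite[Section 7.2]{BKL}. The predicted growth rates, together with the fluctuations about them, were established by Sethuraman and Venkataramani \cite{SV}.

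The purpose of this note is to prove the results of \cite{SV} more simply. The proof of their law of large numbers has two demanding parts. One is the bound $V(n)\ge n^{1-\eps}$ for large $n$, reached through an asymptotically sharp upper estimate of $S(n)$ and a six-step analysis of $\log V(n)$. The other is the selection of a single winner, for which a random finite set of vertices is embedded in continuous time.

We need neither. The first part is replaced by Proposition \ref{summable}, which uses only the trivial bound $S(n)\le 2nV(n)^\alpha$. This suffices because we estimate sums of $1/S(n)$ directly, rather than through $S(n)\ge V(n)^\gamma$. The second part is replaced by the one-step martingale computation of Proposition \ref{unique}. No embedding, tree combinatorics or law of the iterated logarithm is used. For the fluctuations, a single error estimate takes the place of the repeated martingale decompositions in \cite{SV}.

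Several ingredients are borrowed. The order of the steps, and the compensated counts $Q_k$ below, come from \cite{SV}, who follow in part Chung, Handjani and Jungreis \cite{CHJ}. The conclusion of Proposition \ref{unique} is a form of Rubin's theorem \cite[Appendix]{Davis}. Our two test functions are suggested by Rubin's construction: they are the mean and the Fourier transform of the explosion time of a birth process with rates $w$. Martingales built from sums of $1/w$ appear, for instance, in \cite{DM}, and a negative power of the maximum degree is used for an a priori bound in \cite[Lemma 3.2]{MP}.

\subsection{Results}
The three statements below are Theorems 1 and 2 and Corollary 3 of \cite{SV}. Let $a_1=1$ and, for $k\ge2$,
\[
a_k=\frac{w(k-1)a_{k-1}}{\sigma_k}\ \text{ if }\sigma_k>0,\qquad b_k=w(k-1)a_{k-1}\ \text{ if }\sigma_k=0 .
\]

\begin{theorem}\label{lln}
The following hold almost surely.

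\noindent(1) For each $k\ge1$,
\begin{itemize}
\item[(a)] if $k<\frac{\gamma}{\gamma-1}$, then $Z_k(n)/n^{\sigma_k}\to a_k$;
\item[(b)] if $k=\frac{\gamma}{\gamma-1}$, then $Z_k(n)/\log n\to b_k$;
\item[(c)] if $k>\frac{\gamma}{\gamma-1}$, then $\lim_n\Phi_k(n)<\infty$.
\end{itemize}
\noindent(2) There is a random vertex $v$ with $V(n)=d_v(n)$ for all large $n$, and $V(n)/n\to1$. The other degrees are uniformly bounded: $\sup_n\max_{x\ne v}d_x(n)<\infty$.
\end{theorem}

The finer results involve deterministic coefficients $c^k_k=a_k,c^k_{k+1},\dots$, which are computed by the recursion \eqref{recursion}. Let $k^*=\lfloor\frac{\gamma}{2(\gamma-1)}+\frac k2\rfloor$, the largest $\ell$ with $\sigma_\ell\ge\sigma_k/2$.

\begin{theorem}\label{clt}
If $2\le k<\frac{\gamma}{\gamma-1}$, then
\[
n^{-\sigma_k/2}\Big\{Z_k(n)-\sum_{\ell=k}^{k^*}c^k_\ell\, n^{\sigma_\ell}\Big\}\Rightarrow N(0,a_k).
\]
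If $k=\frac{\gamma}{\gamma-1}$ is an integer, then
\[
(\log n)^{-1/2}\big\{Z_k(n)-b_k\log n\big\}\Rightarrow N(0,b_k).
\]
If $\gamma>2$, then $Z_1(n)-n$ and $V(n)-n$ have finite limits a.s.
\end{theorem}

\begin{cor}\label{joint}
Let $J$ be the $3\times3$ matrix of ones. If $\gamma<2$, put $c^1_\ell=\sum_{k=2}^\ell c^k_\ell$ and $m_\ell=\sum_{k=2}^\ell(k-1)c^k_\ell$. Then
\[
\frac1{n^{1-\gamma/2}}\left\{\begin{pmatrix}Z_1(n)-n\\-Z_2(n)\\V(n)-n\end{pmatrix}+\sum_{\ell=2}^{2^*}\begin{pmatrix}c^1_\ell\\c^2_\ell\\m_\ell\end{pmatrix}n^{\sigma_\ell}\right\}\Rightarrow N(\mathbf 0,a_2J).
\]
If $\gamma=2$, then
\[
\frac1{\sqrt{\log n}}\left\{\begin{pmatrix}Z_1(n)-n\\-Z_2(n)\\V(n)-n\end{pmatrix}+\begin{pmatrix}b_2\\b_2\\b_2\end{pmatrix}\log n\right\}\Rightarrow N(\mathbf 0,b_2J).
\]
\end{cor}

\section{Proofs}

Section \ref{sec:mart} records the two textbook facts that we use. Theorem \ref{lln} is proved in Section \ref{sec:coarse}, and Theorem \ref{clt} and Corollary \ref{joint} in Section \ref{sec:fine}. The symbols $O$, $o$ and $\sim$ describe almost sure behavior as $n\to\infty$, and implied constants may be random.

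\subsection{Martingale decomposition}\label{sec:mart}
Let $\F_n=\sigma(G_1,\dots,G_n)$ and $k\ge2$. The count $\Phi_k$ starts at $0$, and rises by one exactly when a vertex of degree $k-1$ is selected. Given $\F_n$, this has probability
\[
p_k(n)=\frac{w(k-1)Z_{k-1}(n)}{S(n)} .
\]
Hence
\[
\Phi_k(n)=\Lambda_k(n)+Q_k(n),\qquad \Lambda_k(n)=\sum_{j<n}p_k(j),
\]
where $Q_k$ is a martingale with increments bounded by $1$. Its predictable quadratic variation is $\langle Q_k\rangle(n)=\sum_{j<n}p_k(j)(1-p_k(j))\le\Lambda_k(n)$.

Any martingale $Q$ started at $0$ with bounded increments has the following properties.
\begin{itemize}
\item[(i)] Almost surely, $Q(n)$ converges if $\langle Q\rangle(\infty)<\infty$, and otherwise $Q(n)=o(\langle Q\rangle(n)^{1/2+\eps})$ for every $\eps>0$ \cite[Section 5.4]{Durrett}.
\item[(ii)] If $s_n\to\infty$ and $a>0$ are deterministic and $\langle Q\rangle(n)/s_n\to a$ a.s., then $Q(n)/\sqrt{s_n}\Rightarrow N(0,a)$ \cite[Corollary 3.1]{HH}.
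\end{itemize}
By (i), $Q_k(n)=O(1+\Lambda_k(n)^{1/2+\eps})$. In particular, almost surely,
\begin{equation}\label{levy}
\Phi_k\text{ is bounded if $\Lambda_k$ is bounded, and }\ \Phi_k(n)\sim\Lambda_k(n)\text{ otherwise.}
\end{equation}
This is L\'evy's form of the Borel--Cantelli lemma, and it is all that Theorem \ref{lln} requires from this subsection.

\subsection{Leading order asymptotics}\label{sec:coarse}
We first show that the total weight grows superlinearly, in a summed sense.

\begin{proposition}\label{summable}
There is a constant $\delta\in(0,1)$ such that $\sum_{n}n^\delta/S(n)<\infty$ a.s.
\end{proposition}

\begin{proof}
Let $r(d)=\sum_{j\ge d}1/w(j)$ and $u_n=E[r(V(n))]$. Given $\F_n$, the maximum degree increases with probability at least $w(V(n))/S(n)$, and $r(V(n))$ then drops by $1/w(V(n))$. Also, $S(n)\le2nV(n)^\alpha$ by \eqref{conservation}, and $r(d)\le d^{-\gamma}+d^{-\alpha}/\alpha\le(\gamma/\alpha)d^{-\alpha}$. With $c=\alpha/(2\gamma)$, these facts give
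\[
u_n-u_{n+1}\ \ge\ E\Big[\frac1{S(n)}\Big]\ \ge\ \frac cn\,u_n .
\]
Comparing the outer terms, $u_{n+1}\le e^{-c/n}u_n$, so $u_n\le u_1n^{-c}$. Summing the first inequality, $E\sum_{n\ge N}1/S(n)\le u_N$. Therefore, for $0<\delta<c$,
\[
E\sum_{n\ge1}\frac{n^\delta}{S(n)}\le\sum_{j\ge0}2^{(j+1)\delta}\,u_{2^j}<\infty.\qedhere
\]
\end{proof}

Next we rule out two winners. Write $d_x(\infty)=\lim_nd_x(n)$.

\begin{proposition}\label{unique}
Almost surely, $d_x(\infty)=\infty$ for at most one vertex $x$.
\end{proposition}

\begin{proof}
For $\theta>0$ define
\[
\varphi_\theta(d)=\prod_{j\ge d}\Big(1+\frac{i\theta}{w(j)}\Big)^{-1},\qquad \varphi_\theta(\infty)=1 .
\]
Since $\sum1/w(j)<\infty$, the product converges and $\varphi_\theta(d)\to1$ as $d\to\infty$. Moreover $|\varphi_\theta(d)|\le\min\{1,w(d)/\theta\}$ for finite $d$.

Fix vertices $x<y$, and for $n\ge y$ let $M(n)=\varphi_\theta(d_x(n))\,\overline{\varphi_\theta(d_y(n))}$. Selecting $x$ multiplies $M(n)$ by $1+i\theta/w(d_x(n))$, selecting $y$ multiplies it by $1-i\theta/w(d_y(n))$, and any other selection leaves it unchanged. Thus
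\[
E[M(n+1)-M(n)\mid\F_n]=M(n)\,\frac{i\theta-i\theta}{S(n)}=0 .
\]
So $M$ is a bounded martingale, and
\[
E[M(y)]=E\big[\varphi_\theta(d_x(\infty))\,\overline{\varphi_\theta(d_y(\infty))}\big].
\]
Let $\theta\to\infty$. The left side tends to $0$, because $d_y(y)=1$. By bounded convergence, the right side tends to $P(d_x(\infty)=d_y(\infty)=\infty)$. This probability is therefore zero, for each of the countably many pairs $x<y$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{lln}.}
{\it Step 1: few vertices have high degree.} If $\Phi_{k}(n)=O(n^a)$, then by Proposition \ref{summable},
\[
\Lambda_{k+1}(n)=O\Big(\sum_{j<n}j^{a-\delta}\,\frac{j^\delta}{S(j)}\Big)=O\big(n^{\max\{a-\delta,\,0\}}\big),
\]
and by \eqref{levy} the same bound holds for $\Phi_{k+1}(n)$. Starting from $\Phi_1(n)=n+1$, we find that $\Phi_2(n)=o(n)$, and that $\Phi_K$ is bounded for $K=1+\lceil1/\delta\rceil$.

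\smallskip
{\it Step 2: condensation.} Only finitely many vertices ever reach degree $K$, and by Proposition \ref{unique} at most one of them has unbounded degree. So there is a random vertex $v$ such that all the other degrees stay below a random constant. By \eqref{conservation},
\begin{equation}\label{hub}
d_v(n)=n-\sum_{x\ne v}\big(d_x(n)-1\big)=n-O(\Phi_2(n))\sim n .
\end{equation}
This proves part (2), and also shows that
\begin{equation}\label{weight}
S(n)=V(n)^\gamma+O(n)\sim n^\gamma .
\end{equation}

\smallskip
{\it Step 3: the rates.} Suppose that $\sigma_k>0$ and $\Phi_k(n)\sim a_kn^{\sigma_k}$, as is the case for $k=1$. By \eqref{weight}, $p_{k+1}(n)=O(n^{\sigma_k-\gamma})=o(n^{\sigma_k-1})$, so $\Phi_{k+1}(n)=o(n^{\sigma_k})$ by \eqref{levy}. Hence $Z_k(n)\sim a_kn^{\sigma_k}$, which is (a) for this $k$. It follows that
\[
p_{k+1}(n)\sim w(k)a_k\,n^{\sigma_{k+1}-1}.
\]
Now sum over $n$ and apply \eqref{levy}.
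\begin{itemize}
\item If $\sigma_{k+1}>0$, then $\Phi_{k+1}(n)\sim a_{k+1}n^{\sigma_{k+1}}$, and the induction continues.
\item If $\sigma_{k+1}<0$, then $\Phi_{k+1}$ is bounded.
\item If $\sigma_{k+1}=0$, then $\Phi_{k+1}(n)\sim b_{k+1}\log n$. In this case $p_{k+2}(n)=O(n^{-\gamma}\log n)$ is summable, so $\Phi_{k+2}$ is bounded, and (b) follows.
\end{itemize}
Since $\Phi_k$ is nonincreasing in $k$, the last two cases also give (c). \qed

\subsection{Refined asymptotics and fluctuations}\label{sec:fine}
Let $L=\lceil1/\alpha\rceil$ be the largest $k$ with $\sigma_k>0$. By Theorem \ref{lln}, $\Phi_{L+1}(n)=O(\log n)$, and the degrees away from $v$ are bounded. Together with \eqref{hub}, this gives
\begin{equation}\label{VS}
\begin{aligned}
V(n)&=n-\sum_{k=2}^L\Phi_k(n)+O(\log n),\\
S(n)&=V(n)^\gamma+\sum_{k=1}^Lw(k)Z_k(n)+O(\log n).
\end{aligned}
\end{equation}

We shall approximate $\Phi_k(n)$ by $F_k(n)=nf_k(n^{-\alpha})$, where $f_1=1$, $f_{L+1}=0$, and $f_2,\dots,f_L$ are polynomials of degree less than $L$ which vanish at $0$. Guided by \eqref{VS}, put $g_k=f_k-f_{k+1}$ and
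\[
H(z)=\Big(1-\sum_{k=2}^Lf_k(z)\Big)^\gamma+z\sum_{k=1}^Lw(k)g_k(z),
\]
which is analytic near $0$ with $H(0)=1$. We require that, as $z\to0$,
\begin{equation}\label{recursion}
f_k(z)-\alpha zf_k'(z)=\frac{z\,w(k-1)g_{k-1}(z)}{H(z)}+O(z^L),\qquad 2\le k\le L .
\end{equation}
For $1\le\ell<L$, the coefficient of $z^\ell$ on the left is $\sigma_{\ell+1}>0$ times that of $f_k$. On the right, it involves only coefficients of order less than $\ell$. So \eqref{recursion} determines the polynomials uniquely, one order at a time, and by induction $f_k(z)=a_kz^{k-1}+O(z^k)$. For $k\geq 2$, let $c^k_\ell$ be the coefficient of $z^{\ell-1}$ in $g_k$, so that
\[
ng_k(n^{-\alpha})=\sum_{\ell=k}^Lc^k_\ell\,n^{\sigma_\ell}.
\]
Differences of consecutive equations in \eqref{recursion} are the matching conditions of \cite{SV}, written in the variable $z=n^{-\alpha}$.

Set $D_k(n)=\Phi_k(n)-F_k(n)$. Note that $D_1=1$ and $D_{L+1}(n)=O(\log n)$.

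\begin{proposition}\label{expansion}
For $2\le k\le L$ and every $t>0$,
\[
D_k(n)=O(n^{\sigma_k/2+t})\qquad\text{and}\qquad D_k(n)=Q_k(n)+o(n^{\sigma_k/2}).
\]
\end{proposition}

\begin{proof}
The first bound holds with $t=1/2$, since $D_k(n)=O(n^{\sigma_k})$. Assume that it holds for some $t\in(0,1/2]$ and all $2\le k\le L$, and write $z=n^{-\alpha}$. Then $D_k(n)/n=O(n^{t-1/2})$ for $1\le k\le L+1$, so \eqref{VS} gives
\[
n^{-\gamma}S(n)=H(z)+O(n^{t-1/2}),
\]
where both $n^{-\gamma}S(n)$ and $H(z)$ tend to $1$. For $2\le k\le L$ we also have
\[
Z_{k-1}(n)=ng_{k-1}(z)+O(n^{\sigma_{k-1}/2+t}),\qquad ng_{k-1}(z)=O(n^{\sigma_{k-1}}).
\]
Divide, using $\sigma_{k-1}-1/2\le\sigma_{k-1}/2$ and $\sigma_{k-1}=\sigma_k+\alpha$, to get
\[
p_k(n)=\frac{z\,w(k-1)g_{k-1}(z)}{H(z)}+O\big(n^{\sigma_k/2+t-\alpha/2-1}\big).
\]
By \eqref{recursion}, and since $z^L\le1/n$, the main term is $F_k'(n)+O(1/n)$, which equals $F_k(n+1)-F_k(n)+O(1/n)$. Summing over $n$,
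\begin{equation}\label{gain}
D_k(n)=Q_k(n)+O\big((1+n^{\sigma_k/2+t-\alpha/2})\log n\big).
\end{equation}
By (i), $Q_k(n)=O(n^{\sigma_k/2+\eps})$ for every $\eps>0$. Hence $t$ may be replaced in the first bound by any number greater than $\max\{t-\alpha/2,0\}$. Finitely many repetitions reach any prescribed $t>0$. The second claim is then \eqref{gain} with $t<\alpha/2$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{clt}.}
By \eqref{weight}, $p_k(n)\to0$. So $\langle Q_k\rangle\sim\Lambda_k\sim\Phi_k$ whenever $\sigma_k\ge0$, and (ii) gives
\begin{equation}\label{Qclt}
\frac{Q_k(n)}{n^{\sigma_k/2}}\Rightarrow N(0,a_k)\ \text{ if }\sigma_k>0,\qquad
\frac{Q_k(n)}{\sqrt{\log n}}\Rightarrow N(0,b_k)\ \text{ if }\sigma_k=0 .
\end{equation}

Let $2\le k\le L$. By Proposition \ref{expansion}, or by $D_{L+1}(n)=O(\log n)$ when $k=L$, we have $D_{k+1}(n)=o(n^{\sigma_k/2})$. Hence
\[
Z_k(n)-\sum_{\ell=k}^Lc^k_\ell\,n^{\sigma_\ell}=D_k(n)-D_{k+1}(n)=Q_k(n)+o(n^{\sigma_k/2}).
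\]
The terms with $\ell>k^*$ are also $o(n^{\sigma_k/2})$, so the first claim follows from \eqref{Qclt}.

Next let $\sigma_k=0$, so that $k=L+1$ and $\sigma_L=\alpha\le1$. Since $g_L(z)=a_Lz^{L-1}$, Proposition \ref{expansion} (or $D_1=1$, if $L=1$) gives
\[
Z_L(n)=a_Ln^\alpha+D_L(n)-D_{L+1}(n)=a_Ln^\alpha\big(1+O(n^{-\alpha/4})\big).
\]
Also $\Phi_2(n)=O(n^{1-\alpha}\log n)$, so $S(n)=n^\gamma(1+O(n^{-\alpha/4}))$ by \eqref{hub} and \eqref{weight}. Therefore $p_k(n)=b_k/n+O(n^{-1-\alpha/4})$. As $\Phi_{k+1}$ is bounded,
\[
Z_k(n)=b_k\log n+Q_k(n)+O(1),
\]
and \eqref{Qclt} applies again.

Finally, if $\gamma>2$, then $\Phi_2$ is bounded. The sequences $n-Z_1(n)=\Phi_2(n)-1$ and $n-d_v(n)$ are nondecreasing, and by \eqref{hub} both are bounded, so they converge. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{joint}.}
The three coordinates are
\[
1-\Phi_2(n),\qquad \Phi_3(n)-\Phi_2(n),\qquad -\sum_{k=2}^L\Phi_k(n)+O(\log n).
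\]
For $\gamma<2$, add to them $nf_2(z)$, $ng_2(z)$ and $n\sum_{k=2}^Lf_k(z)$ respectively, with $z=n^{-\alpha}$. The coefficients of $n^{\sigma_\ell}$ in these three expressions are $c^1_\ell$, $c^2_\ell$ and $m_\ell$, and the terms with $\ell>2^*$ are $o(n^{\sigma_2/2})$. By Proposition \ref{expansion}, each coordinate becomes $-Q_2(n)+o(n^{\sigma_2/2})$, and \eqref{Qclt} gives the claim.

For $\gamma=2$, the count $\Phi_3$ is bounded. By \eqref{hub}, each coordinate is then $-Z_2(n)+O(1)$, and the claim follows from Theorem \ref{clt}. \qed

\section{Example}

We run the recursion \eqref{recursion} for $\gamma=5/4$, the value treated in \cite{SV}. Here $\alpha=1/4$, $L=4$, $2^*=3$ and $3^*=4^*=4$. The leading constants are
\[
a_2=\tfrac43,\qquad a_3=\tfrac83\,2^\gamma,\qquad a_4=\tfrac{32}3\,6^\gamma,\qquad b_5=\tfrac{32}3\,24^\gamma .
\]
Thus $g_1(z)=1-\frac43z+O(z^2)$ and $H(z)=1-\frac23z+O(z^2)$. The equation for $k=2$ gives $f_2(z)=\frac43z-\frac43z^2+O(z^3)$, and so $c^2_3=-\frac43-\frac83\,2^\gamma$. The equation for $k=3$ then gives
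\[
f_3(z)=\tfrac83\,2^\gamma z^2-\big(\tfrac{16}9\,2^\gamma+\tfrac{32}3\,4^\gamma\big)z^3,
\]
and so $c^3_4=-\frac{16}9\,2^\gamma-\frac{32}3(4^\gamma+6^\gamma)$. These are all the coefficients needed in Theorem \ref{clt}. Corollary \ref{joint} reads
\[
\frac1{n^{3/8}}\begin{pmatrix}
Z_1(n)-n+\frac43n^{3/4}-\frac43n^{1/2}\\[3pt]
-Z_2(n)+\frac43n^{3/4}-\big(\frac43+\frac83\,2^\gamma\big)n^{1/2}\\[3pt]
V(n)-n+\frac43n^{3/4}-\big(\frac43-\frac83\,2^\gamma\big)n^{1/2}
\end{pmatrix}\Rightarrow N\big(\mathbf 0,\tfrac43J\big).
\]
The value of $c^3_4$ agrees with \cite{SV}. In the arXiv version of that paper, the term $\frac83\,2^\gamma$ in $c^2_3$ is printed with the opposite sign, which affects the three coefficients of $n^{1/2}$ above.

\begin{thebibliography}{99}

\bibitem{Athreya}
Athreya, K. B. (2007).
Preferential attachment random graphs with general weight function.
{\it Internet Math.} {\bf 4}, 401--418.

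\bibitem{BKL}
B\"aumler, J., Kerriou, C., Lodewijks, B., Martin, J., Powierski, E., R\'acz, M. Z. and Sridhar, A. (2026).
On the largest common subtree of uniform attachment trees.
arXiv:2609.30098.

\bibitem{BRST}
Bollob\'as, B., Riordan, O., Spencer, J. and Tusn\'ady, G. (2001).
The degree sequence of a scale-free random graph process.
{\it Random Structures Algorithms} {\bf 18}, 279--290.

\bibitem{CHJ}
Chung, F., Handjani, S. and Jungreis, D. (2003).
Generalizations of P\'olya's urn problem.
{\it Ann. Comb.} {\bf 7}, 141--153.

\bibitem{Davis}
Davis, B. (1990).
Reinforced random walk.
{\it Probab. Theory Related Fields} {\bf 84}, 203--229.

\bibitem{DM}
Dereich, S. and M\"orters, P. (2009).
Random networks with sublinear preferential attachment: degree evolutions.
{\it Electron. J. Probab.} {\bf 14}, 1222--1267.

\bibitem{Durrettbook}
Durrett, R. (2007).
{\it Random Graph Dynamics}.
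Cambridge University Press.

\bibitem{Durrett}
Durrett, R. (2010).
{\it Probability: Theory and Examples}, 4th ed.
Cambridge University Press.

\bibitem{HH}
Hall, P. and Heyde, C. C. (1980).
{\it Martingale Limit Theory and its Application}.
Academic Press, New York.

\bibitem{IL}
Iyer, T. and Lodewijks, B. (2023).
On the structure of genealogical trees associated with explosive Crump--Mode--Jagers branching processes.
arXiv:2311.14664.

\bibitem{KRL}
Krapivsky, P. L., Redner, S. and Leyvraz, F. (2000).
Connectivity of growing random networks.
{\it Phys. Rev. Lett.} {\bf 85}, 4629--4632.

\bibitem{MP}
Malyshkin, Y. and Paquette, E. (2014).
The power of choice combined with preferential attachment.
arXiv:1403.4301.

\bibitem{Mori}
M\'ori, T. F. (2002).
On random trees.
{\it Studia Sci. Math. Hungar.} {\bf 39}, 143--155.

\bibitem{OS}
Oliveira, R. and Spencer, J. (2005).
Connectivity transitions in networks with super-linear preferential attachment.
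{\it Internet Math.} {\bf 2}, 121--163.

\bibitem{RTV}
Rudas, A., T\'oth, B. and Valk\'o, B. (2007).
Random trees and general branching processes.
{\it Random Structures Algorithms} {\bf 31}, 186--202.

\bibitem{SV}
Sethuraman, S. and Venkataramani, S. C. (2017).
On the growth of a superlinear preferential attachment scheme.
arXiv:1704.05568.

\end{thebibliography}
\end{document}
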